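# Congruences for central binomial sums with an arbitrary upper limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun and Tauraso evaluated $\sum_k\binom{2k}{k+d}/m^k$ and $d\sum_k\binom{2k}{k+d}/(km^{k-1})$ modulo a prime $p$ when $k$ runs up to $p^a-1$. We extend their theorem to every upper limit $n$, with the $p$-part of $(2n+1)\binom{2n}{n+d}$ as modulus. When $n$ and $d$ are suitable fixed fractions of $p^a-1$, the modulus doubles from $p^a$ to $p^{2a}$ exactly when a certain divisor class on a quotient of a Fermat curve is torsion. For $d=0$ we find all real $\rho>0$ and rational $m$ for which
$$\sum_{k<\rho p^a}\frac{\binom{2k}k}{m^k}\equiv\Big(\frac{m(m-4)}p\Big)\sum_{k<\rho p^{a-1}}\frac{\binom{2k}k}{m^k}\pmod{p^{2a-O(1)}}.$$
There are exactly fifteen families, and in each of them the modulus $p^{2a}$ is attained. We also obtain new shifted congruences. For example, if $p\equiv1\pmod 7$ and $d=3(p-1)/14$, then $d\sum_{k=1}^{3d}\binom{2k}{k+d}/k\equiv1\pmod{p^2}$.

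## 1. Introduction

For a nonzero rational number $m$ and integers $0\le d\le n$, put
$$S_{n,d}=\sum_{k=0}^n\frac{\binom{2k}{k+d}}{m^k},\qquad T_{n,d}=d\sum_{k=1}^n\frac{\binom{2k}{k+d}}{km^{k-1}}\quad(d>0),\qquad T_{n,0}=m,$$
and write $S_n=S_{n,0}$. Let $u_k,v_k$ $(k\in\mathbb Z)$ be the solutions of $x_{k+1}=(m-2)x_k-x_{k-1}$ with $u_0=0$, $u_1=1$, $v_0=2$, $v_1=m-2$. In 2010 Z.-W. Sun and R. Tauraso [21, Theorem 1.1] proved that if $q$ is a power of a prime $p$ and $m$ is an integer prime to $p$, then
$$S_{q-1,d}\equiv u_{q-d},\qquad T_{q-1,d}\equiv v_{q-d}+2(-1)^d\pmod p\qquad(0\le d<q).\tag{1.1}$$

Call an odd prime $p$ *good* if $m$ and $m-4$ are $p$-adic units. For such $p$ set $\Delta=m(m-4)$ and $\varepsilon=(\frac\Delta p)$.

Sun determined $S_{q-1}$ modulo $p^2$ in [18], and $S_{pn-1}-\varepsilon S_{n-1}$ modulo $p^2n$ in [20]. S. Mattarei and Tauraso [14] treated the upper limit $p-1$ by means of finite polylogarithms. Y. Zhang and H. Pan [22] proved the supercongruence
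$$\sum_{0\le k<\rho p^a}\frac{\binom{2k}k}{m^k}\equiv\varepsilon\sum_{0\le k<\rho p^{a-1}}\frac{\binom{2k}k}{m^k}\pmod{p^{2a}}\qquad(a=1,2,\ldots)\tag{1.2}$$
for positive integers $\rho$ and $m\in\{1,2,3\}$.

For $\rho=1/2$, Sun [19] evaluated the left side with $a=1$ modulo $p^2$. For $1/2<\rho<1$, nine isolated cases of (1.2) with $a=1$ are known:

- $(\rho,m)=(\frac34,-4)$, by Pan and Sun [15];
- $(\frac23,1)$, conjectured by Adamchuk, and $(\frac56,16)$, both by G.-S. Mao (see [11, 12]);
- six more, by Mao and Tauraso [12], from computer-found hypergeometric identities.

Here we allow any upper limit. For $i,j\in\mathbb N=\{0,1,\ldots\}$ define
$$M_{i,j}=\frac{(i+j+1)!}{i!\,j!},\qquad J_{i,j}(x)=M_{i,j}\int_0^xz^i(1-z)^j\,dz\in\mathbb Z[x].$$
Let $\alpha^2-(m-2)\alpha+1=0$ and $y=(1+\alpha)/m$, so that $y(1-y)=1/m$ and $y/(1-y)=\alpha$. The two sums are the two components of a single value of $J$:
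$$T_{n,d}+(\alpha-\alpha^{-1})S_{n,d}=2m\,\alpha^{-d}J_{n+d,n-d}(y).\tag{1.3}$$
We therefore formulate the basic congruence for $J$.

**Theorem 1.1.** *Let $p$ be any prime, let $R$ be a commutative $\mathbb Z_p$-algebra without $p$-torsion, and let $y,y^*\in R$ satisfy $y^*\equiv y^p\pmod p$.*

(i) *For all $i,j\in\mathbb N$,*
$$J_{i,j}(y)\equiv J_{\lfloor i/p\rfloor,\lfloor j/p\rfloor}(y^*)\pmod{M_{i,j}}.\tag{1.4}$$

(ii) *Suppose that $p$ is odd and $y(1-y)$ is a unit. Then for each $a\ge1$ the residue modulo $p^a$ of*
$$G(i,j)=G(i,j;y,y^*)=\frac{J_{i,j}(y)-J_{\lfloor i/p\rfloor,\lfloor j/p\rfloor}(y^*)}{M_{i,j}\,y^i(1-y)^j}\in R$$
*depends only on $i$ and $j$ modulo $p^a$.*

*Remark* 1.1. Part (i) contains (1.1), including the cases $p=2$ and $p\mid m-4$; see Section 2.

When $p$ is good, we take $y=(1+\alpha)/m$ in the ring of integers of the unramified quadratic extension of $\mathbb Q_p$, and we let $y^*$ be its Frobenius conjugate. Thus $y^*=y$ if $\varepsilon=1$, and $y^*=1-y$ if $\varepsilon=-1$.

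**Corollary 1.1.** *Let $p$ be good. For every $n\in\mathbb N$ we have, in $\mathbb Z_p$,*
$$S_n\equiv\varepsilon S_{\lfloor n/p\rfloor}\quad\Big(\operatorname{mod}\ (2n+1)\tbinom{2n}n\Big).\tag{1.5}$$
*More generally, let $0\le d\le n$ and $\lfloor(n\pm d)/p\rfloor=N\pm D$ with $N,D\in\mathbb N$, and put $e=d-\varepsilon D$. Then, modulo $(2n+1)\binom{2n}{n+d}$,*
$$2S_{n,d}\equiv\varepsilon v_eS_{N,D}-u_eT_{N,D},\qquad 2T_{n,d}\equiv v_eT_{N,D}-\varepsilon\Delta u_eS_{N,D}.\tag{1.6}$$

The next theorem tells when the modulus doubles. Let $\lambda,\mu\in\mathbb Q\cap(0,1)$ have least common denominator $s$, and let $C$ be the smooth projective model of
$$U=U_{\lambda,\mu}:\qquad w^s=x^{s\lambda}(1-x)^{s\mu},\qquad x\ne0,1.$$
The group $\Gamma$ of $s$th roots of unity acts by $\xi(x,w)=(x,\xi w)$. With $\operatorname{Tr}$ the trace from $\mathbb Q(\Gamma)$ to $\mathbb Q$, attach to $P\in C$ the divisor of degree zero
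$$D_P=\sum_{\xi\in\Gamma}\operatorname{Tr}(\xi)\,[\xi P].$$

**Theorem 1.2.** *Let $\lambda+\mu>1$, let $p\equiv1\pmod s$ be good, and let $P\in U$ satisfy $x(P)=y$. Put $I_a=J_{\lambda(p^a-1),\,\mu(p^a-1)}$. Then*
$$I_a(y)\equiv I_{a-1}(y^*)\pmod{p^a}\qquad(a\ge1).$$
*If the class of $D_P$ is torsion, this holds modulo $p^{2a}$ for all $a\ge1$. Otherwise $\operatorname{ord}_p(I_a(y)-I_{a-1}(y^*))-a$ is finite and constant for large $a$.*

**Corollary 1.2.** *Let $q=p^a$ with $p$ prime and $a\ge1$.*

(i) *If $p\equiv1\pmod 8$, $d=(q-1)/8$ and $m=16$, then*
$$S_{6d,d}\equiv-u_d-u_{d-(\frac3q)},\qquad T_{6d,d}\equiv v_d+v_{d-(\frac3q)}\pmod{p^2}.$$

(ii) *If $p\equiv1\pmod7$ and $d=3(q-1)/14$, then*
$$d\sum_{k=1}^{3d}\frac{\binom{2k}{k+d}}k\equiv1\pmod{p^2}.$$

For $d=0$ we can give the complete answer. Call $(\nu,m)$ *exceptional* if it is one of the following fifteen pairs.

| $\nu$ | $1$ | $\frac12$ | $\frac23$ | $\frac56$ | $\frac34$ | $\frac35,\ \frac45$ | $\frac7{10},\ \frac9{10}$ |
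|---|---|---|---|---|---|---|---|
| $m$ | $1,\,2,\,3$ | $16,\,8,\,\frac{16}3$ | $1,\,-\frac12$ | $16,\,-32$ | $-4$ | $-1$ | $-16$ |

**Theorem 1.3.** *Let $m$ be rational and let $p$ be a good prime.*

(i) *If $(\nu,m)$ is exceptional and $(p-1)\nu\in\mathbb Z$, then for every $n\in\mathbb N$ we have, in $\mathbb Z_p$,*
$$S_n\equiv\varepsilon S_{\lfloor n/p\rfloor}\quad\Big(\operatorname{mod}\ (n+\nu)(2n+1)\tbinom{2n}n\Big).\tag{1.7}$$
*In particular, (1.2) holds for all $\rho\in\nu+\mathbb N$.*

(ii) *Conversely, let $\rho$ be any positive real number, and let $\delta_a$ be the difference of the two sides of (1.2). Suppose merely that $\operatorname{ord}_p\delta_a-a\to\infty$. Then there is an exceptional pair $(\nu,m)$ such that $(p-1)\nu\in\mathbb Z$ and $p^c\rho\in\nu+\mathbb N$ for some $c\in\mathbb N$.*

*Remark* 1.2. (a) The nine known congruences with $1/2<\rho<1$ thus lift from $p^2$ to $p^{2a}$, and no further family exists, even for one good prime. The exponent $2a$ cannot be raised in general: for $(\rho,m,p,a)=(\frac23,1,7,1)$ the difference is $98$.

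(b) Part (ii) concerns large $a$. It does not decide the Wieferich-type question of how often the single congruence with $a=1$ holds for other pairs. For $\lambda\ne\mu$, Theorem 1.2 gives a criterion, but we do not list all cases.

(c) Theorem 1.1(ii) is in the spirit of Dwork's Boyarsky principle [8]. Detecting torsion by $p$-adic integrals is Coleman's idea [6]. The individual torsion points used below are known (cf. [2, 5, 7, 10]), and the symmetry $m\leftrightarrow16/m$ appears in [12].

Theorem 1.1 and Corollary 1.1 are proved in Section 2. Section 3 identifies the values of $G$ at rational points with abelian integrals. Section 4 treats Theorem 1.2 and Corollary 1.2, and Section 5 treats Theorem 1.3.

## 2. Proofs of Theorem 1.1 and Corollary 1.1

Write $i=pi'+i_0$ and $j=pj'+j_0$ with $0\le i_0,j_0<p$, and set $J_{i,-1}=0$. Differentiation gives
$$J_{i,j}-J_{i-1,j-1}=\binom{i+j}jx^i(1-x)^j\Big(x-\frac j{i+j}\Big)\qquad(i\ge1),\tag{2.1}$$
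$$J_{i,j}-J_{i,j-1}=\binom{i+j}jx^{i+1}(1-x)^j.\tag{2.2}$$
By (2.2), $J_{i,j}\in\mathbb Z[x]$. Summing (2.1) over $(i,j)=(k+d,k-d)$ and using $m(2y-1)=\alpha-\alpha^{-1}$, we get (1.3). Also $J_{i,j}(x)+J_{j,i}(1-x)=1$, whence
$$G(i,j;y,y^*)=-G(j,i;1-y,1-y^*).\tag{2.3}$$
Legendre's formula shows that
$$\operatorname{ord}_pM_{i,j}=1+\operatorname{ord}_pM_{i',j'}\qquad\text{if }i_0+j_0\ge p-1.\tag{2.4}$$

*Proof of Theorem 1.1.* Fix $j$ and $i_0$. Let $\Lambda$ be the localization of $\mathbb Z[X]$ at the ideal $(p,X-i_0)$. If $c\in\Lambda$ and $b\equiv i_0\pmod p$ is an integer, then
$$c(b)\in\mathbb Z_p\qquad\text{and}\qquad\frac{c(X)-c(b)}{X-b}\in\Lambda.\tag{2.5}$$
Put $b_k=(-1)^k\binom jk$, $b'_l=(-1)^l\binom{j'}l$ and $k_l=pl+p-1-i_0$. Consider
$$B(X)=\frac{j!}{\prod_{k=0}^j(X+1+k)}=\sum_{k=0}^j\frac{b_k}{X+1+k},$$
$$\widetilde B(X)=\frac{p^{j'}j'!}{\prod_{l=0}^{j'}(X+1+k_l)}=\sum_{l=0}^{j'}\frac{b'_l}{X+1+k_l},$$
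and let $\gamma=B/\widetilde B$. Then $\gamma(i)=pM_{i',j'}/M_{i,j}$.

The number $j!/(p^{j'}j'!)$ is prime to $p$. A factor $X+1+k$ with $0\le k\le j$ is a unit of $\Lambda$ unless $k=k_l$ for some $l\le j'$. Hence $\gamma\in\Lambda$. Comparing residues in $B=\gamma\widetilde B$ gives $b_{k_l}=\gamma(-1-k_l)\,b'_l$.

Termwise integration yields
$$\frac{J_{i,j}(y)-J_{i',j'}(y^p)}{M_{i,j}}=\sum_k\frac{b_k\,y^{i+1+k}}{i+1+k}-\gamma(i)\sum_l\frac{b'_l\,y^{i+1+k_l}}{i+1+k_l}=\sum_kc_k(i)\,y^{i+1+k},$$
where
$$c_{k_l}(X)=b'_l\,\frac{\gamma(-1-k_l)-\gamma(X)}{X+1+k_l},$$
and $c_k(X)=b_k/(X+1+k)$ for the other $k$. By (2.5), every $c_k$ lies in $\Lambda$.

Next write $y^*=y^p+ph$. Then
$$\frac{J_{i',j'}(y^*)-J_{i',j'}(y^p)}{M_{i,j}}=\gamma(i)\,h\int_0^1(y^p+phz)^{i'}(1-y^p-phz)^{j'}dz.\tag{2.6}$$
The integral is an $R$-linear combination of the $p$-adic integers $p^N/(N+1)$. This proves (i).

Under the hypotheses of (ii), the two formulas combine to
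$$G(i,j)=\frac{\sum_kc_k(i)y^{k+1}}{(1-y)^j}-\frac{\gamma(i)\,h}{y^{i_0}(1-y)^j}\int_0^1(1+phy^{-p}z)^{i'}(1-y^p-phz)^{j'}dz.\tag{2.7}$$
Increase $i$ by $pe$, where $p^{a-1}\mid e$. By (2.5), $c_k(i)$ and $\gamma(i)$ are unchanged modulo $p^a$. Since $\binom er=\frac er\binom{e-1}{r-1}$, the integral changes by an $R$-linear combination of the numbers $ep^N/(r(N+1))$ with $1\le r\le N$. These are divisible by $p^a$, because $r(N+1)<3^N\le p^N$. So $G$ modulo $p^a$ has period $p^a$ in $i$, and by (2.3) also in $j$. ∎

When $R$ is $p$-adically complete, $G$ therefore extends continuously to $\mathbb Z_p^2$, and (ii) remains true there. The same holds for the symmetric function $\gamma(i,j)=pM_{i',j'}/M_{i,j}$.

*Proof of Corollary 1.1.* We have $M_{n+d,n-d}=(2n+1)\binom{2n}{n+d}$. Put $\sqrt\Delta=\alpha-\alpha^{-1}$, which is a unit. By (1.3) and (1.4),
$$T_{n,d}+\sqrt\Delta\,S_{n,d}\equiv\alpha^{-e}\big(T_{N,D}+\varepsilon\sqrt\Delta\,S_{N,D}\big)$$
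for both roots $\alpha$. As $2\alpha^{-e}=v_e-\sqrt\Delta\,u_e$, adding and subtracting gives (1.6). The case $d=0$ is (1.5). ∎

*Deduction of (1.1).* Take $R=\mathbb Z_p[\alpha]$, free with basis $1,\alpha$, and $y^*=y^p$. For $0<d\le q$ and $(i,j)=(q-1+d,q-d)$ we have $M_{i,j}=2q\binom{2q-1}{q-d}$. Passing to $(i',j')$ replaces $(q,d)$ by $(q/p,\lceil d/p\rceil)$. Iterating (1.4), we find
$$J_{i,j}(y)\equiv J_{1,0}(y^q)=(\alpha/m)^q\pmod p.$$
Since $\binom{2q-1}{q-d}\equiv(-1)^{q-d}\pmod p$, formula (2.2) gives
$$m\alpha^{-d}J_{q-1+d,\,q-1-d}(y)\equiv\alpha^{q-d}+(-1)^d\pmod p.$$
This also holds for $d=0$, because (1.4) and (2.4) give $J_{q-1,q-1}(y)\equiv y^q$. By (1.3), taking the coefficient of $\alpha$ and the trace yields (1.1).

## 3. An auxiliary theorem

Keep the notation $U,C,\Gamma$, without assuming $\lambda+\mu>1$, and put $\omega=dx/w$. Call the points of $C\setminus U$ *cusps*. Let
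$$\mathbf e=s^{-1}\sum_\xi\operatorname{Tr}(\xi)[\xi]\in\mathbb Q[\Gamma]$$
be the idempotent of the faithful characters, so that $D_P=s\mathbf e[P]$.

As $U$ is an unramified cyclic cover of $\mathbb P^1\setminus\{0,1,\infty\}$, each nontrivial character of $\Gamma$ occurs exactly once in $H^1(U)$. The trivial character does not occur in $H^1(C)$. Hence $\operatorname{Jac}C$ has complex multiplication, and so has potentially good reduction at every prime [17].

Suppose $\lambda+\mu\ne1$. Then each cusp $O$ has a nontrivial stabilizer, so $D_O=0$ and $\omega$ has no residue at $O$. The form $\omega$ is holomorphic if and only if $\lambda+\mu>1$.

Let $\mathcal G$ be the generalized Jacobian of $C$ for the polar divisor of $\omega$, divided by its maximal torus. It is an extension of $\operatorname{Jac}C$ by a vector group, and it equals $\operatorname{Jac}C$ when $\lambda+\mu>1$. Having no residues, $\omega$ corresponds to an invariant form $\Omega$ on $\mathcal G$ [16, Chapter V]. Let $f(P)\in\mathcal G$ be the class of $D_P$. Then $f$ is defined over $\mathbb Q$ and $f^*\Omega=s\omega$. For any prime $\ell$, define
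$$L(P)=s^{-1}\langle\Omega,\log_{\mathcal G}f(P)\rangle\qquad(P\in U(\mathbb C_\ell)).$$
We have $dL=\omega$ and $L(\xi P)=\xi^{-1}L(P)$. If $\omega$ is holomorphic, then $f$ and $L$ are defined on all of $C$.

For $\lambda=\mu=1/2$, take instead $\mathcal G=\mathbb G_m$ and
$$L=-\sqrt{-1}\,\log\beta,\qquad\beta=1-2x+2\sqrt{-1}\,w.\tag{3.1}$$
This function has the same two properties.

We use three known results.

**(A)** Integration of closed analytic $1$-forms along paths in smooth $\mathbb C_\ell$-analytic spaces is linear, functorial and homotopy invariant, and satisfies $\int dF=F(\text{end})-F(\text{start})$ [4, Theorem 9.1.1].

The analytic space of $\mathcal G$ is simply connected, since $\mathcal G$ is $\mathbb G_m$ or an affine-space bundle over an abelian variety with good reduction. So the integral of $\Omega$ is path independent and additive, and is given by $\log_{\mathcal G}$. Consequently, *if a linear combination of analytic pullbacks of forms $\omega$ equals $dF$ on a connected open subset of a curve, with $F$ analytic, then the same combination of pullbacks of the functions $L$ differs from $F$ by a constant.*

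**(B)** For $p\nmid s$, the Monsky–Washnitzer cohomology of $U$ modulo $p$ equals the de Rham cohomology of $U/\mathbb Q_p$ [3]. By Weil's theorem, the eigenvalues of the $p^N$-power Frobenius on $H^1$ have complex absolute value $p^{N/2}$ or $p^N$.

**(C)** (The $p$-adic analytic subgroup theorem; [13] and [9, Theorem 2.2].) Let $\mathcal H$ be a commutative algebraic group over $\overline{\mathbb Q}$, and let $V\subseteq\operatorname{Lie}\mathcal H$ be a $\overline{\mathbb Q}$-subspace. If an algebraic point $Q$ in the domain of the $p$-adic logarithm satisfies $0\ne\log Q\in V\otimes\mathbb C_p$, then $Q$ lies in an algebraic subgroup over $\overline{\mathbb Q}$ whose Lie algebra is contained in $V$.

Call $P\in U(\overline{\mathbb Q})$ *null* if $L(\sigma P)=0$ for every prime $\ell$ and every embedding $\sigma:\overline{\mathbb Q}\to\mathbb C_\ell$. Below, $\{\cdot\}$ denotes the fractional part.

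**Theorem 3.1.** *Let $\lambda+\mu\ne1$ and $P\in U(\overline{\mathbb Q})$.*

(i) *If $L(\sigma P)=0$ for one embedding $\sigma$, then $P$ is null and the class of $D_P$ in $\operatorname{Jac}C$ is torsion. If $\lambda+\mu>1$ and this class is torsion, then $P$ is null.*

*Now let $p\nmid s$ be good, regard $\overline{\mathbb Q}$ as a subfield of $\mathbb C_p$, and let $x(P)=y$.*

(ii) *If $P$ is null and $p\equiv1\pmod s$, then $G(-\lambda,-\mu)=0$.*

(iii) *If $G(-\{p^h\lambda\},-\{p^h\mu\})=0$ for all $h\in\mathbb N$, then $P$ is null.*

Let $p\nmid2s$, and let $\mathcal R$ be the $p$-adic completion of $\mathbb Z_p[x,x^{-1},(1-x)^{-1}]$.

**Lemma 3.1.** *If $H\in\mathcal R[1/p]$ and $d(H/w)=c\,\omega$ with $c\in\mathbb Q_p$, then $H=0$ and $c=0$.*

*Proof.* There is a unique expansion
$$H=\sum_{n\ge1}a_nx^{-n}+\sum_{n\ge1}b_n(1-x)^{-n}+\sum_{n\ge0}c_nx^n$$
with coefficients tending to $0$. The hypothesis reads
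$$x(1-x)H'-\lambda(1-x)H+\mu xH=cx(1-x).\tag{3.2}$$
Write $(z)_k=z(z+1)\cdots(z+k-1)$. Comparing coefficients gives
$$a_{1+k}=\frac{(1+\lambda)_k}{(2+\lambda+\mu)_k}a_1,\qquad b_{1+k}=\frac{(1+\mu)_k}{(2+\lambda+\mu)_k}b_1,\qquad c_{2+k}=\frac{(2-\lambda-\mu)_k}{(3-\lambda)_k}c_2.$$

Let $z$ be a positive $p$-integral rational number. For $h\le a$, exactly $p^{a-h}$ factors of $(z)_{p^a}$ are divisible by $p^h$, and each factor has order at most $a+O(1)$. Hence $\operatorname{ord}_p(z)_{p^a}=\operatorname{ord}_p(p^a!)+O(1)$.

So none of the three quotients tends to $0$, which forces $a_1=b_1=c_2=0$. Thus $H$ is a polynomial of degree at most $1$. By (3.2) it vanishes at $0$ and $1$, so $H=0$ and $c=0$. ∎

Write $-\lambda=i_0-p\lambda'$ and $-\mu=j_0-p\mu'$, with digits $i_0,j_0$. Then $\lambda',\mu'$ lie in $(0,1)$ and again have least common denominator $s$. Let $U',\omega',L'$ be the corresponding objects. Put $E=(1-x^p)/(1-x)^p\in1+p\mathcal R$ and
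$$\phi(x,w)=\big(x^p,\ w\,x^{i_0}(1-x)^{j_0}E^{\mu'}\big).$$
This is a $\Gamma$-equivariant analytic map to $U'$, defined on a connected strict neighbourhood of the affinoid $|x|=|1-x|=1$ in $U$. If $p^N\equiv1\pmod s$, the composite of $N$ successive such maps reduces to $(x,w)\mapsto(x^{p^N},w^{p^N})$.

For good $p$ and $x(P)=y$, let $P^*\in U'$ be the point above $y^*$ in the residue disc of $\phi(P)$.

**Lemma 3.2.** *Let $p\nmid s$ be good, and suppose that $\lambda+\mu\ne1$ or $\lambda=\mu=1/2$. There is $\pi\in\mathbb Q_p^\times$ such that $\phi^*\omega'$ is cohomologous to $\pi\omega$, and*
$$G(-\lambda,-\mu)=w(P)\big(L(P)-\pi^{-1}L'(P^*)\big).\tag{3.3}$$

*Proof.* For $i,j\in\mathbb N$ let $F=G(i,j;x,x^p)\in\mathcal R$. Differentiating the definition of $G$ gives
$$\frac{dF}{dx}+\Big(\frac ix-\frac j{1-x}\Big)F=1-\gamma(i,j)\,x^{p-1-i_0}(1-x)^{-j_0}E^{j'}.$$
Let $(i,j)\to(-\lambda,-\mu)$, and denote the limits again by $F$ and $\gamma$. The equation becomes
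$$d(F/w)=\omega-\frac\gamma p\,\phi^*\omega'.\tag{3.4}$$

By Lemma 3.1, $\omega$ is not exact, so it spans its $\Gamma$-eigenspace in $H^1(U)$. By (B), we can write $\phi^*\omega'=\pi\omega+d(H/w)$ with $\pi\in\mathbb Q_p$ and $H\in\mathcal R[1/p]$ overconvergent. Substituting in (3.4) and applying Lemma 3.1, we get $\gamma\pi=p$ and $F=-H/\pi$. In particular, $F$ is overconvergent.

By (A), the function $F/w-L+\pi^{-1}L'\circ\phi$ is constant. Each $\xi\in\Gamma$ multiplies it by $\xi^{-1}$, so it is zero.

It remains to replace $y^p$ by $y^*$. By (2.6), the difference $G(i,j;y,y^*)-G(i,j;y,y^p)$ equals
$$-\frac{\gamma(i,j)}p\,\frac{E(y)^{j'}}{y^{i_0}(1-y)^{j_0}}\int_{y^p}^{y^*}\Big(\frac x{y^p}\Big)^{i'}\Big(\frac{1-x}{1-y^p}\Big)^{j'}dx.$$
Expanding at $x=y^p$, we see that this tends to
$$-\frac\gamma p\,w(P)\int_{\phi(P)}^{P^*}\omega'.\tag{3.5}$$
Adding (3.5) to $F(y)$ gives (3.3). ∎

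*Proof of Theorem 3.1.* (i) Let $\mathcal H$ be the largest connected algebraic subgroup of $\mathcal G$ on which $\Omega$ vanishes. It is $\Gamma$-stable. If $L(\sigma P)=0$, then a nonzero multiple of $f(P)$ lies in $\mathcal H$: this follows from (C), unless $f(P)$ is torsion, when it is trivial. This conclusion does not involve $\sigma$, and it implies that $P$ is null.

The $\mathbb Q[\Gamma]$-module $\mathbf eH_1(\mathcal G(\mathbb C),\mathbb Q)=\mathbf eH_1(C(\mathbb C),\mathbb Q)$ is simple. As $\omega$ is not exact, $\Omega$ has a nonzero period on it. All periods of $\Omega$ on $H_1(\mathcal H(\mathbb C),\mathbb Q)$ vanish, so $\mathbf e$ kills the image of this group. Hence $s\mathbf e$ kills the image of $\mathcal H$ in $\operatorname{Jac}C$. Since $s\mathbf eD_P=sD_P$, the class of $D_P$ is torsion.

The last assertion of (i) is immediate, because then $\mathcal G=\operatorname{Jac}C$.

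(ii) Here $U'=U$. Either $y^*=y$, or $y^*$ is the conjugate of $y$ over $\mathbb Q$. So $P^*$ is conjugate to some $\xi P$. Thus $L(P)=L(P^*)=0$, and (3.3) applies.

(iii) Put $(U_0,P_0)=(U,P)$ and $(U_{h+1},P_{h+1})=(U_h',P_h^*)$. The map $P\mapsto P^*$ is bijective on fibres, so this sequence is purely periodic. Let $N$ be a period with $p^N\equiv1\pmod s$.

Applying the Frobenius automorphism shows that the hypothesis also holds with $y$ and $y^*$ interchanged. So (3.3) gives $L_h(P_h)=\pi_h^{-1}L_{h+1}(P_{h+1})$ for all $h$, and therefore
$$(\pi_0\cdots\pi_{N-1}-1)L(P)=0.$$
The product is an eigenvalue of the $p^N$-power Frobenius on $H^1(U)$, so it is not $1$ by (B). Hence $L(P)=0$, and $P$ is null by (i). ∎

## 4. Proofs of Theorem 1.2 and Corollary 1.2

*Proof of Theorem 1.2.* Let $i=\lambda(p^a-1)$ and $j=\mu(p^a-1)$. Their digits are all equal to $\lambda(p-1)$ and $\mu(p-1)$ respectively, so $\operatorname{ord}_pM_{i,j}=a$ by (2.4). We have
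$$I_a(y)-I_{a-1}(y^*)=M_{i,j}\,w(P)^{p^a-1}G(i,j),\qquad G(i,j)\equiv G(-\lambda,-\mu)\pmod{p^a}.\tag{4.1}$$
By Theorem 3.1, $G(-\lambda,-\mu)=0$ if and only if the class of $D_P$ is torsion. All three assertions follow. ∎

*Proof of Corollary 1.2.* (i) Take $(\lambda,\mu)=(\frac78,\frac58)$. The curve $Y^2=X^5+X$ maps to $C$ by $x=X^4/(1+X^4)$ and $w=X^5/Y^3$, and $\infty$ goes to a cusp. Let $X_0^2+\sqrt2X_0=1$ and $b(X)=X^2+\sqrt2X+1$. Then
$$X^5+X-X_0^3\,b(X)^2=b(X)(X-X_0)^3.$$
So $Y-X_0^{3/2}b(X)$ has divisor $3[Q]+[W_1]+[W_2]-5[\infty]$, where $X(Q)=X_0$ and $W_1,W_2$ are Weierstrass points. Hence $6([Q]-[\infty])$ is principal, and $D_P$ is torsion for the image $P$ of $Q$.

Since $X_0^4+X_0^{-4}=14$, the point $P$ corresponds to $\alpha=X_0^4$ and $m=16$. By conjugation, the same holds for $\alpha^{-1}$. Theorem 1.2 now gives $I_a(y)\equiv(1+\alpha^{\varepsilon^a})/m\pmod{p^2}$ for both roots $\alpha$, with $\varepsilon=(\frac3p)$. By (1.3),
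$$T_{6d,d}+(\alpha-\alpha^{-1})S_{6d,d}\equiv2\alpha^{-d}+2\alpha^{\varepsilon^a-d}\pmod{p^2}$$
for both roots, and (i) follows.

(ii) Take $(\lambda,\mu)=(\frac67,\frac37)$ and $m=1$. Then $y$ is a primitive sixth root of unity, and $P_\pm=(y^{\pm1},-1)$ lie on $U$. The Fermat curve $X^7+Y^7=1$ maps to $C$ by $(x,w)=(X^7,X^6Y^3)$. We have
$$X^7+(1-X)^7-1=-7X(1-X)(X^2-X+1)^2.$$
So the divisor of $X+Y-1$ pushes forward to $2[P_+]+2[P_-]$ plus a combination of cusps. Therefore $L(P_+)+L(P_-)=0$.

The map $P\mapsto P^*$ permutes $P_\pm$. By (3.3) and (4.1), it follows that
$$I_a(y)+I_a(1-y)\equiv I_{a-1}(y)+I_{a-1}(1-y)\pmod{p^{2a}}.$$
The left side is $T_{3d,d}$ by (1.3), since $\alpha^3=1$ and $3\mid d$. Finally, $I_0(y)+I_0(1-y)=1$. ∎

## 5. Proof of Theorem 1.3

For good $p$ put $g(n)=G(n,n)$. By (1.3), for $n\in\mathbb N$,
$$\big(y-\tfrac12\big)\big(S_n-\varepsilon S_{\lfloor n/p\rfloor}\big)=(2n+1)\binom{2n}nm^{-n}g(n),\tag{5.1}$$
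and $y-\frac12$ is a unit. So we must locate the zeros of $g$.

**Lemma 5.1.** *The function $g$ has only finitely many zeros in $\mathbb Z_p$.*

*Proof.* In (2.7), the $r$th differences of $c_k(i)$ and $\gamma(i)$ with respect to $i'$ are divisible by $p^r$. The $r$th difference of the integral is a combination of the numbers $p^N/(N+1)$ with $N\ge r$, so it has order at least $r/2$.

By the Leibniz rule and (2.3), the Mahler coefficient of $G$ at $\binom{i'}k\binom{j'}l$ has order at least $\max(k,l)/2\ge(k+l)/4$. Hence the $N$th Mahler coefficient of $z\mapsto g(i_0+pz)$ has order at least $N/4$. By Amice's theorem [1], geometric decay of the Mahler coefficients makes $g$ locally analytic.

It now suffices to show that $S_n\ne\pm S_{\lfloor n/p\rfloor}$ for large $n$, for then the zeros of $g$ are isolated. If $m>0$, the terms of $S_n$ are positive. If $m\le-4$, they alternate and strictly decrease in size. In both cases the $S_n$ are positive and distinct. If $-4<m<0$, then $S_n\sim\frac4{4-m}\binom{2n}nm^{-n}$, whose absolute value grows exponentially. ∎

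**Lemma 5.2.** *We have $g(-1)=0$ if and only if $m\in\{1,2,3\}$, and $g(-\frac12)=0$ if and only if $m\in\{16,8,\frac{16}3\}$.*

*Proof.* Formulas (3.4) and (3.5) remain valid for $\lambda=\mu=1$, with $w=x(1-x)$. Here $\omega=d\log\frac x{1-x}$ and $\phi^*\omega=p\omega-d\log E$. Comparing coefficients of $x^{-1}$ in (3.4) gives $\gamma=1$, so $F/w=p^{-1}\log E+c$ for a constant $c$. With (3.5), this yields
$$m\,g(-1)=(1-\varepsilon/p)\log\alpha+c.$$
By (2.3), $c=0$. Thus $g(-1)=0$ if and only if $\alpha$ is a root of unity. As $m$ is rational and different from $0$ and $4$, this means $m\in\{1,2,3\}$.

Now let $\lambda=\mu=\frac12$. At every point above $y$ or $1-y$, the function $\beta$ in (3.1) takes a unit value satisfying $\beta^2+\beta^{-2}=2-16/m$. So $L$ vanishes there if and only if $16/m\in\{1,2,3\}$. In that case $g(-\frac12)=0$ by (3.3). Conversely, $g(-\frac12)=0$ implies $L(P)=0$, by the argument for Theorem 3.1(iii). ∎

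Let $\nu\in(0,1)$ have denominator $s\ge3$. The substitution $x=(1-Y)/2$, $w=4^{-\nu}X^{s\nu}$ identifies $U_{\nu,\nu}$ with an open part of
$$C_s:\qquad Y^2=1-X^s.$$
It identifies the two actions of $\Gamma$ up to an automorphism of $\Gamma$, so $D_P$ depends only on $s$ and $P$. Put $t=X^s$; at a point above $y$ we have $t=4/m$. With $\theta=1-\nu=r/s$, the form $\omega$ is a constant multiple of
$$\eta_\theta=\frac{X^r}Y\,\frac{dt}t.$$
For $t\in\mathbb Q\setminus\{0,1\}$, call $(s,t)$ *special* if the class of $D_P$ is torsion for a point $P\in C_s$ with $X(P)^s=t$. The choice of $P$ is immaterial, since $Y\mapsto-Y$ acts as $-1$ on the Jacobian.

**Lemma 5.3.** *The special pairs are exactly*
$$(3,4),\quad(3,-8),\quad(4,-1),\quad(5,-4),\quad(6,\tfrac14),\quad(6,-\tfrac18),\quad(10,-\tfrac14).$$

*Proof.* In this proof $\theta=r/s$ is in lowest terms and $0<\theta<\frac12$, so that $\eta_\theta$ is holomorphic.

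*Step 1: symmetry.* We have $f=0$ at the points with $X=0$, and $2f=0$ at the points $W$ with $Y=0$. So $L$ vanishes at all these points. By Theorem 3.1(i), for any fixed $\theta$ and any prime $\ell$, the pair $(s,t)$ is special if and only if the $\ell$-adic abelian integral $\int_W^P\eta_\theta$ is zero.

Let $s^*$ be the denominator of $\frac12-\theta$. Thus $s^*=2s$ for odd $s$, $s^*=s/2$ for $s\equiv2\pmod4$, and $s^*=s$ for $4\mid s$. The curve $C_{2s}$ covers both $C_s$ and $C_{s^*}$. Its automorphism
$$(X,Y)\mapsto(1/X,\ \sqrt{-1}\,Y/X^s)$$
inverts $t$, permutes the points with $Y=0$, and carries $\eta_\theta$ to a nonzero multiple of $\eta_{1/2-\theta}$. Hence $(s,t)$ is special if and only if $(s^*,1/t)$ is.

*Step 2: the listed pairs are special.*

- For $s=3$, the points $(-\sqrt[3]4,\sqrt{-3})$ and $(2,3)$ have orders $3$ and $6$ on $v^2=u^3+1$.
- For $s=4$, the map $(u,v)=(X^{-2},YX^{-3})$ is an isogeny from $C_4$, with origin $(0,1)$, to $v^2=u^3-u$. The points with $u^2=-1$ have order $4$.
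- For $s=5$, write $C_5$ as $Y^2=1+4z^5$. The identity $1+4z^5-5(2z^2-2z+1)^2=4(z-1)^5$ shows that $5[(1,\sqrt5)]-5[\infty]$ is principal.

The other three pairs follow from Step 1.

From now on let $(s,t)$ be special.

*Step 3: $t$ is a unit at every prime $\ell\nmid2s$.* Let $K=\mathbb Q(\Gamma)$. The abelian variety $\mathcal A=s\mathbf e\operatorname{Jac}C_s$ has dimension $\varphi(s)/2$ and complex multiplication by $\mathcal O_K$. It contains the torsion point $Q=f(P)$. Let $N$ be the order of $Q$, and let $\mathfrak a\subseteq\mathcal O_K$ be its annihilator.

As $t$ is rational, every Galois conjugate of $Q$ has the form $\pm\xi Q$ with $\xi\in\Gamma$. Hence $\mathfrak a$ is Galois stable, and in particular $\bar{\mathfrak a}=\mathfrak a$.

The group $\operatorname{Gal}(\overline{\mathbb Q}/K)$ acts on the torsion of $\mathcal A$ through a character $\chi$ with values in $(\mathcal O_K\otimes\widehat{\mathbb Z})^\times$. The Weil pairing of a $\Gamma$-invariant polarization shows that $\chi\bar\chi$ is the cyclotomic character. Each value of $\chi$ is congruent to some $\pm\xi$ modulo $\mathfrak a$, so $\chi\bar\chi\equiv1\pmod N$. Thus $K$ contains the $N$th roots of unity, and $N\mid2s$.

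Suppose that $\ell\nmid2s$ and $\operatorname{ord}_\ell t>0$. The curve $C_s$ has good reduction at $\ell$, and $P$ has the same reduction as a point $O=(0,\pm1)$. Since $f(O)=0$ and $\ell\nmid N$, we get $f(P)=0$.

On the other hand, $f$ pulls back an integral invariant form to $s\,dX/Y$, which does not vanish at $O$ modulo $\ell$. So some formal coordinate of $f$ at $O$ is an integral power series $cX+\cdots$ with $c$ a unit. Such a series has no nonzero root of positive order, a contradiction.

Hence $\operatorname{ord}_\ell t\le0$, and Step 1 gives $\operatorname{ord}_\ell t=0$.

*Step 4: a local obstruction.* Put $\tau=t/(t-1)$ and
$$A_k=\frac{(1/2)_k}{(1+\theta)_k},\qquad B_k=\frac{(1-\theta)_k}{(3/2)_k}.$$
We claim that, for every $\theta$, every prime $\ell$ and every $\delta>0$,
$$\text{neither }\ \operatorname{ord}_\ell(A_k\tau^k)\ge\delta k\ \text{ for all }k,\quad\text{nor }\ \operatorname{ord}_\ell(B_k\tau^{-k})\ge\delta k\ \text{ for all }k.\tag{5.2}$$
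Regard $\tau$ and $\psi=X^r/Y$ as functions on $C_s$. For $k\in\mathbb Z$,
$$d(\psi\tau^k)=\big((\theta+k)\tau^k-(k+\tfrac12)\tau^{k+1}\big)\eta_\theta.$$
Therefore
$$F_1=\frac\psi\theta\sum_{k\ge0}A_k\tau^k,\qquad F_2=\frac{2\psi}\tau\sum_{k\ge0}B_k\tau^{-k}$$
are primitives of $\eta_\theta$ where they converge. As $r<s/2$, the function $\psi$ is regular where $\tau\ne\infty$ and vanishes where $\tau=0$. Likewise $\psi/\tau$ is regular where $\tau\ne0$ and vanishes where $\tau=\infty$.

Suppose the first bound in (5.2) holds for all $k$. Then the first series converges on an open disc about $\tau=0$ containing $\tau(P)$, and its value at $P$ is a unit. The component of the preimage of this disc that contains $P$ maps onto the disc. So it contains a point with $X=0$, where $F_1=L=0$. By (A), $L(P)$ is a nonzero multiple of $F_1(P)\ne0$. This is impossible, since $P$ is null.

The same argument with $F_2$ and a point with $Y=0$ excludes the second bound.

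*Step 5: conclusion.* By Step 1 we may assume $s\not\equiv2\pmod4$.

If $\ell$ is an odd prime dividing $s$, then $\operatorname{ord}_\ell A_k\ge k\operatorname{ord}_\ell s$. So (5.2) gives $\operatorname{ord}_\ell\tau\le-\operatorname{ord}_\ell s$. Together with Step 3, this shows that
$$t=\pm2^e\ \ (e\in\mathbb Z),\qquad\operatorname{ord}_\ell(t-1)\ge\operatorname{ord}_\ell s\ \text{ for all odd }\ell\mid s.\tag{5.3}$$

Let $4\mid s$. Then $\operatorname{ord}_2A_k=k(\operatorname{ord}_2s-1)$, so $\operatorname{ord}_2\tau\le1-\operatorname{ord}_2s<0$. This forces $t=-1$ and $\tau=\frac12$, and then $s=4$.

Let $s$ be odd. For $r=1$ we have $\operatorname{ord}_2B_k\ge3k/2$. So (5.2) gives $\operatorname{ord}_2\tau\ge2$, that is, $e\ge2$. By (5.3), $s$ divides $t-1$. If $e=2$, we obtain $(3,4)$ and $(5,-4)$.

Now suppose $e\ge3$, so that $s\le\frac98\cdot2^e$. We have
$$\operatorname{ord}_2(A_k\tau^k)=k(e-1)-\operatorname{ord}_2\prod_{h=1}^k(hs+r).$$
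After removing a factor of largest order, the product has order at most $\operatorname{ord}_2(k-1)!$, which is at most $k-2$ for $k\ge2$. The removed factor is less than $(k+\frac12)s$. Hence
$$\operatorname{ord}_2(A_k\tau^k)\ge(k-1)(e-2)-\log_2\frac{9(2k+1)}{16}\qquad(k\ge2).$$
The right side grows linearly in $k$, and it is positive except when $(e,k)=(3,2)$. So (5.2) is violated as soon as the remaining terms have positive order.

- If $e\ge4$, take $r=1$ for $s=3$ and $r=2$ for $s\ge5$. The term $k=1$ then has positive order.
- If $(s,t)=(7,8)$, take $r=3$. The terms $k=1,2$ have orders $1,3$.
- If $(s,t)=(9,-8)$, take $r=2$. The terms $k=1,2$ have orders $2,2$.

The only pair left with $e\ge3$ is $(3,-8)$. ∎

*Proof of Theorem 1.3.* (i) We have $g(-\nu)=0$. For $\nu\in\{\frac12,1\}$ this is Lemma 5.2. For the other $\nu$ it follows from Lemma 5.3 with $t=4/m$ and Theorem 3.1(i), (ii). By Theorem 1.1(ii), $g(n)\equiv0\pmod{n+\nu}$, and (5.1) gives (1.7).

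For $\rho\in\nu+\mathbb N$, take $n=\rho p^a-\nu$. Then $\lfloor n/p\rfloor=\rho p^{a-1}-\nu$ and $p^a\mid n+\nu$. The last $a$ digits of $n$ equal $\nu(p-1)\ge(p-1)/2$, so $p^a\mid M_{n,n}$ by (2.4). This proves (1.2).

(ii) Let $n_a=\lceil\rho p^a\rceil-1$, so that $\lfloor n_a/p\rfloor=n_{a-1}$. The partial fraction expansion of $B(n)=1/M_{n,n}$ shows that $M_{n,n}$ divides $\operatorname{lcm}(1,\ldots,2n+1)$. Hence $\operatorname{ord}_pM_{n_a,n_a}\le a+O(1)$. By (5.1) and the hypothesis, $g(n_a)\to0$.

We first show that $\rho$ is rational. By Lemma 5.1, the set $Z$ of limit points of $(n_a)$ in $\mathbb Z_p$ is finite. For large $a$, let $z_a$ be the point of $Z$ nearest to $n_a$. Deleting the last digit is a continuous map on $\mathbb Z_p$, and it sends $z_a$ to $z_{a-1}$ for large $a$. It therefore maps $Z$ onto $Z$, hence bijectively. So $(z_a)$ is eventually periodic, and so are the digits $n_a-pn_{a-1}$ of $\rho$. Thus $\rho\in\mathbb Q$.

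Replacing $\rho$ by $p^c\rho$, we may assume that its denominator $s$ is prime to $p$. Write $n_a=\rho p^a-\nu_a$ with $0<\nu_a\le1$. The sequence $(\nu_a)$ is purely periodic, so $g(-\nu_a)=0$ for every $a$. If $s\le2$, Lemma 5.2 gives the result.

Let $s\ge3$. By Theorem 3.1(iii), the points above $y$ on $U_{\nu_a,\nu_a}$ are null for every $a$. In particular, $(s,4/m)$ is one of the seven pairs of Lemma 5.3.

Suppose that some $\nu=\nu_a$ is less than $\frac12$. Being null does not depend on the prime. So Theorem 3.1(ii), Theorem 1.1(ii) and (5.1), applied to any good prime $\ell\equiv1\pmod s$, give
$$S_{\nu(\ell-1)}\equiv\pm1\pmod\ell.$$
Direct calculation refutes this in all nine possible cases:

| $\nu$ | $\frac13$ | $\frac13$ | $\frac16$ | $\frac16$ | $\frac14$ | $\frac15$ | $\frac25$ | $\frac1{10}$ | $\frac3{10}$ |
|---|---|---|---|---|---|---|---|---|---|
| $m$ | $1$ | $-\frac12$ | $16$ | $-32$ | $-4$ | $-1$ | $-1$ | $-16$ | $-16$ |
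| $\ell$ | $7$ | $7$ | $7$ | $7$ | $5$ | $11$ | $11$ | $11$ | $11$ |
| $S_{\nu(\ell-1)}\bmod\ell$ | $2$ | $0$ | $2$ | $4$ | $3$ | $5$ | $0$ | $5$ | $2$ |

Hence every $\nu_a$ exceeds $\frac12$, and $(\nu_0,m)$ is exceptional.

Finally, for $s\in\{3,4,5,6,10\}$ the group $(\mathbb Z/s\mathbb Z)^\times$ is cyclic of order $2$ or $4$. If $p\not\equiv1\pmod s$, then $p^a\equiv-1\pmod s$ for some $a$, and so $\nu_a=1-\nu_0<\frac12$. This has just been excluded. Therefore $(p-1)\nu_0\in\mathbb Z$. ∎
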